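\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\z}{\mathfrak z}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}

\title{The dimension of the variety of modules\\ for $\mathbb Z/p\times\mathbb Z/p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\C_p(n)$ be the variety of pairs of commuting $n\times n$ matrices with $x^p=y^p=0$ in characteristic $p$. Levy proved that $\C_2(n)$ is equidimensional of dimension $\lfloor 3n^2/4\rfloor$. We treat odd $p$. We show that $\dim\C_3(n)=\lfloor 9n^2/10\rfloor$ and find all components of this dimension for $n\ge12$. For every odd $p$ we bound $n^2-\dim\C_p(n)$ above and below by quadratics in $n$ whose leading coefficients differ by a factor less than $1+24/p^2$, and we compute it exactly for $n\le 3p^2/16$. We prove that $\C_p(n)$ is never equidimensional when $p$ is odd and $n>p^2$. We also disprove Levy's conjecture on centralizers for every $p\ge5$.
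\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and put
\[
\C_p(n)=\{(x,y)\in\Mat_n(k)^2: x^p=y^p=[x,y]=0\},\qquad
\kappa_p(n)=n^2-\dim\C_p(n).
\]
This is the variety of $n$-dimensional modules over $\Lambda=k[X,Y]/(X^p,Y^p)\cong k[\mathbb Z/p\times\mathbb Z/p]$. By \cite{SFB}, its dimension is the Krull dimension of the even cohomology ring of the second Frobenius kernel of $\GL_n$.

\paragraph{Previous results.}
For $n\le p$ the variety consists of all commuting nilpotent pairs, so it is irreducible of dimension $n^2-1$ (Baranovsky \cite{Bar}, Premet \cite{Pre}). For $p=2$, where $\Lambda$ is tame, Levy \cite{Levy} proved that $\C_2(n)$ is equidimensional of dimension $\lfloor3n^2/4\rfloor$ and counted its components. He also showed that $\C_7(14)$ is not equidimensional. He conjectured that, for a reductive group in good characteristic and any $x$ with $x^{[p]}=0$, the elements $y$ of the centralizer of $x$ with $y^{[p]}=0$ form an equidimensional variety.

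For odd $p$ the algebra $\Lambda$ is wild, and I know of no earlier determination of $\dim\C_p(n)$ for large $n$, even asymptotically. Two related results should be mentioned. \v Cmrlec \cite{Cm} describes the components for a class of algebras with radical cube zero. This class includes $k[X,Y]/(X,Y)^3$, whose modules form a closed subvariety of $\C_3(n)$. Levy, Ngo and \v Sivic \cite{LNS} compute the dimension of the variety of commuting nilpotent $r$-tuples for $r\ge7$.

\paragraph{New results.}
For $m=(m_1,\dots,m_p)$ define
\[
Q(m)=\sum_{l=1}^p m_l^2+\sum_{l=1}^{p-1}m_lm_{l+1},\qquad
q_p(n)=\min\Big\{Q(m): m\in\mathbb Z_{\ge0}^p,\ \sum_l lm_l=n\Big\},
\]
and put $N=\binom{p+2}{3}$.

\begin{mainthm}\label{A}
For every odd prime $p$ and every $n\ge1$,
\[
\frac{n^2}{N+4(p-1)}\ \le\ n^2-\dim\C_p(n)\ \le\ q_p(n)\ \le\ \frac{n^2}{N}+\frac{p+1}{2}.
\]
\end{mainthm}

The two coefficients of $n^2$ differ by a factor less than $1+24/p^2$, and both are asymptotic to $6/p^3$. For comparison, the component containing a free module has dimension $n^2-n^2/p^2$.

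\begin{mainthm}\label{B}
For every $n\ge1$ we have $\dim\C_3(n)=\lfloor 9n^2/10\rfloor$. For $n\ge12$, the number of irreducible components of this dimension is
\[
1\ \text{ if } n\equiv0,\pm3,\pm4,\qquad 2\ \text{ if } n\equiv\pm2,5,\qquad 3\ \text{ if } n\equiv\pm1\pmod{10}.
\]
\end{mainthm}

These components are described explicitly in Section \ref{three}.

\begin{mainthm}\label{Csmall}
Let $p\ge5$ and $1\le n\le 3p^2/16$. Then $\dim\C_p(n)=n^2-c$, where $c$ is the least positive integer with $c(p+1-c)\ge n$.
\end{mainthm}

\begin{mainthm}\label{D}
\textup{(i)} If $p$ is odd and $n>p^2$, then $\C_p(n)$ is not equidimensional.

\textup{(ii)} Let $p\ge5$, and let $x\in\Mat_{4p}(k)$ be nilpotent with four Jordan blocks of size $p$. Then $\{y:[x,y]=0,\ y^p=0\}$ is not equidimensional. In particular, Levy's conjecture is false.
\end{mainthm}

The equality $\kappa_p(n)=q_p(n)$ holds in Levy's theorem and in Theorems \ref{B} and \ref{Csmall}. I expect it always to hold, but I have not proved this. For $p\ge5$ and large $n$ the exact value remains open within the bounds of Theorem \ref{A}. The components of non-maximal dimension are not classified here.

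\paragraph{Conventions and standard facts.}
For an endomorphism $S$ of a vector space $E$, let $O_S$ be its conjugacy class, $\z(S)$ its centralizer algebra, and $G_S$ the (connected) group of units of $\z(S)$. Put $z(S)=\dim\z(S)$. If $S$ is nilpotent, then $z(S)=\sum_{i\ge0}(\rk S^i-\rk S^{i+1})^2$. The dimension of a constructible set is the largest dimension of a component, and codimension is defined accordingly.

\begin{itemize}
\item[(F1)] Let $X$ be a closed cone in a vector space $W$, let $U\subseteq W$ be a subspace, and let $\varphi:W\to W'$ be a linear surjection. Every component of $X$ contains $0$, so the fibre dimension theorem gives
\begin{align*}
\codim_WX&\ge\codim_U(X\cap U),\\
\codim_WX&\ge\codim_{W'}\varphi(X)+\codim_{\ker\varphi}(X\cap\ker\varphi).
\end{align*}

\item[(F2)] For nilpotent $S\in\End(E)$, the variety of $S$-stable complete flags has dimension $\frac12(z(S)-\dim E)$ \cite{Spa}. Refining partial flags to complete flags gives two consequences.

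(a) In a partial flag variety, the flags with $SF_i\subseteq F_{i-1}$ for all $i$ have codimension at least $\frac12\dim O_S$.

(b) The $S$-stable partial flags with prescribed Jordan types $S_1,\dots,S_h$ on the successive quotients form a set of dimension at most $\frac12\big(z(S)-\sum_i z(S_i)\big)$.

\item[(F3)] Give $x$ degree $1$, and write $[u,v]$ for the graded Jordan block occupying degrees $u,\dots,v$. The space of $k[x]$-linear maps $[u,v]\to[u',v']$ of degree $j$ is one-dimensional if $u'\le u+j\le v'\le v+j$, and is zero otherwise.
\end{itemize}

From now on $p$ is odd, $V=k^n$ and $G=\GL(V)$. A matrix $x$ with $x^p=0$ has \emph{type} $m$ if it has $m_l$ Jordan blocks of size $l$. Put $m_0=m_{p+1}=0$ and $\sigma_j=m_j+m_{j+1}$. Then
\begin{equation}\label{squares}
Q(m)=\tfrac12\sum_{j=0}^p\sigma_j^2.
\end{equation}
Note also that $N=1^2+3^2+\dots+p^2$.

\section{Large families of modules}

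This section proves the last two inequalities of Theorem \ref{A}. The grading below is a pyramid grading in the sense of \cite{EK}.

\begin{lemma}\label{family}
$\kappa_p(n)\le q_p(n)$.
\end{lemma}

\begin{proof}
Let $x$ have type $m$. Grade $V$ so that every block of size $l$ is $[-\lfloor(l-1)/2\rfloor,\lfloor l/2\rfloor]$, and let $\z(x)=\bigoplus_j\z^j$ be the induced grading. These intervals are nested, and two different ones share an endpoint exactly when their sizes differ by $1$. By (F3), $\z^j=0$ for $j<0$ and $\dim\z^0=Q(m)$.

Since $V$ lies in $p$ consecutive degrees, every $y\in\z^{\ge1}$ satisfies $y^p=0$. Hence $G\cdot(x,\z^{\ge1})$ is an irreducible subset of $\C_p(n)$ of dimension $\dim O_x+\dim\z^{\ge1}=n^2-Q(m)$.
\end{proof}

\begin{lemma}\label{round}
$q_p(n)\le n^2/N+(p+1)/2$.
\end{lemma}

\begin{proof}
Put $m^*_l=nl/N$ for odd $l$ and $m_l^*=0$ for even $l$. Then $\sum lm_l^*=n$ and $Q(m^*)=n^2/N$. Moreover $\partial Q/\partial m_l=2nl/N$ at $m^*$ for every $l$. Hence
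\[
Q(m)=n^2/N+Q(m-m^*)\quad\text{whenever }\textstyle\sum lm_l=n.
\]
The numbers $\mu_j^*=\sum_{l\ge j}m_l^*$ ($1\le j\le p$) are nonincreasing and have sum $n$. Round them to integers $\mu_j$ with sum $n$, rounding up those with the largest fractional parts (smaller $j$ first in a tie) and rounding down the rest. The $\mu_j$ are still nonincreasing. Put $\mu_j=\mu_j^*=0$ for $j>p$. Then $m_l=\mu_l-\mu_{l+1}\ge0$ and $\sum lm_l=n$. All the errors $e_j=\mu_j-\mu_j^*$ lie in one interval of length $1$. By \eqref{squares},
\[
2Q(m-m^*)=(e_1-e_2)^2+\sum_{j=1}^p(e_j-e_{j+2})^2\le p+1.\qedhere
\]
\end{proof}

\section{The general point of a component}

For $x$ with $x^p=0$, write $\z=\z(x)$ and, as in \cite{LNS}, put
\[
X(x)=\{y\in\z: x+ty\in\overline{O_x}\text{ for all }t\in k\}.
\]
This is a closed $G_x$-stable cone. Its elements satisfy $y^p=(x+y)^p-x^p=0$. The next lemma is the reduction used in \cite{Pre,Levy}.

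\begin{lemma}\label{reduce}
Let $\Z$ be an irreducible component of $\C_p(n)$, let $O_x$ be the dense orbit in its first projection, and let $\Z_x=\{y:(x,y)\in\Z\}$. Then $\Z_x\subseteq X(x)$ and
\[
n^2-\dim\Z=\codim_\z\Z_x\ge\codim_\z X(x).
\]
\end{lemma}

\begin{proof}
The additive group acts on $\C_p(n)$ by $(x,y)\mapsto(x+ty,y)$, because $(x+ty)^p=x^p+t^py^p$. This group and $G$ are connected, so they preserve $\Z$. Thus $\Z_x\subseteq X(x)$. The set $G\cdot(x,\Z_x)$ is open in $\Z$ and has dimension $n^2-\dim\z+\dim\Z_x$.
\end{proof}

Fix $x$ of type $m$. Write $V=\bigoplus_lV_l$, where $V_l=E_l\otimes k[x]/(x^l)$ and $\dim E_l=m_l$. Each $y\in\z$ has a unique expression
\begin{equation}\label{coords}
y=\sum_{l,l'}\ \sum_{\max(0,\,l'-l)\le i<l'}x^i\,y^{(i)}_{l'l},\qquad y^{(i)}_{l'l}\in\Hom(E_l,E_{l'}),
\end{equation}
and the coefficients are arbitrary. We single out
\[
\nu_l=y^{(0)}_{ll}\in\End(E_l),\qquad a_l=y^{(0)}_{l,l+1}:E_{l+1}\to E_l,\qquad b_l=y^{(1)}_{l+1,l}:E_l\to E_{l+1},
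\]
and put $a_0=b_0=0$. Each map $y\mapsto\nu_l$ is an algebra homomorphism. For the first assertion below, compare \cite[Lemma 2.1]{LNS}.

\begin{lemma}\label{preproj}
If $y\in X(x)$ and $1\le l\le p-1$, then
\[
\nu_l=0\qquad\text{and}\qquad\binom{l+1}{2}a_lb_l=\binom l2b_{l-1}a_{l-1}.
\]
\end{lemma}

\begin{proof}
The rank of $(x+ty)^l$ over $k((t))$ equals its rank at $t=0$. By the Smith normal form over $k[[t]]$, each $e\in E_l$ extends to a solution $e+tv_1+t^2v_2+\cdots$ of $(x+ty)^lv=0$. The coefficients of $t$ and $t^2$ give
\[
x^{l-1}(xv_1+l\,ye)=0,\qquad x^lv_2+l\,x^{l-1}yv_1+\binom l2x^{l-2}y^2e=0,
\]
where the last term is absent if $l=1$.

The $V_l$-component of the first equation gives $l\nu_le=0$, so $\nu_l=0$. Its components in $V_{l'}$ for $l'>l$ show that, modulo $xV$, the vector $v_1$ has component $-l\,b_le$ in $V_{l+1}$ and component $0$ in $V_{l'}$ for $l'\ge l+2$. By \eqref{coords} and $\nu_l=0$, the $V_l$-components of $yv_1$ and $y^2e$ therefore satisfy
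\[
(yv_1)_l\equiv-l\,a_lb_le\pmod x,\qquad (y^2e)_l\equiv x(a_lb_l+b_{l-1}a_{l-1})e\pmod{x^2}.
\]
The $V_l$-component of the second equation now gives
$-l^2a_lb_l+\binom l2(a_lb_l+b_{l-1}a_{l-1})=0$.
\end{proof}

Let $\varphi$ be the linear surjection $y\mapsto\big((\nu_l)_{l\le p-1},(a_l,b_l)_{l\le p-2}\big)$ defined on $\z$.

\begin{lemma}\label{image}
$\codim\varphi(X(x))\ge Q(m)-m_p^2-m_pm_{p-1}$.
\end{lemma}

\begin{proof}
We use the conormal bundle argument for preprojective algebras \cite{Lus}. The equations $\nu_l=0$ contribute $\sum_{l<p}m_l^2$ to the codimension.

Put $b_l'=\binom{l+1}2b_l$. The scalar is nonzero in $k$ for $1\le l\le p-2$, and zero for $l=p-1$. So the other equations of Lemma \ref{preproj} involve only $a=(a_l)_{l\le p-2}$ and $b'=(b'_l)_{l\le p-2}$. They say that
\[
\sum_{l\le p-2}\operatorname{tr}\big(b_l'(g_la_l-a_lg_{l+1})\big)=0\quad\text{for all }(g_l)\in\prod_{l<p}\End(E_l).
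\]
For fixed $a$, this defines a space of $b'$ whose codimension is the dimension of the orbit of $a$ under $\prod_{l<p}\GL(E_l)$. There are finitely many orbits, since $a$ is a representation of a quiver of type $A$. Hence the solutions $(a,b')$ form a set of dimension, and so of codimension, $\sum_{l\le p-2}m_lm_{l+1}$.
\end{proof}

The subspace in the next lemma is the generic kernel of Carlson, Friedlander and Suslin \cite{CFS}.

\begin{lemma}\label{kernel}
Let $x,y$ be commuting endomorphisms of $V$ with $\rk(x+ty)\le\rk x$ for all $t$. There is a subspace $K$ such that $\ker x\subseteq K$, $xK\subseteq K$, and $(y-cx)K=xK$ for all $c\in k$.
\end{lemma}

\begin{proof}
Decompose the Kronecker module $x,y:V\rightrightarrows V$ into indecomposables. Let $K\rightrightarrows K'$ be the sum of the preinjective summands, that is, those of shape $k^{e+1}\rightrightarrows k^e$ with $e\ge0$. By Kronecker's normal form, every nonzero linear combination of $x$ and $y$ maps $K$ onto $K'$, and a general combination is injective on the other summands. By the rank hypothesis, $x$ is injective on the other summands. So $\ker x\subseteq K$.

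A preinjective module has no nonzero map to the other summands. Hence the endomorphism $(x,x)$ of the Kronecker module preserves $K$.
\end{proof}

\section{The case $p\ge5$}

\begin{proposition}\label{main}
Let $p\ge5$ and let $x$ have type $m$. There is a nilpotent $\nu\in\End(E_p)$ such that
\begin{equation}\label{bound}
\codim_\z X(x)\ \ge\ Q(m)-\tfrac12\dim O_\nu+m_{p-2}\rk\nu+m_{p-3}\rk\nu^2.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: restriction to the four largest block sizes.}
Let $V'=V_p\oplus\dots\oplus V_{p-3}$. Let $U$ be the space of $y\in\ker\varphi$ which have image in $V'$ and vanish on $V_l$ for $l<p-3$. By (F1) and Lemma \ref{image},
\[
\codim_\z X(x)\ge Q(m)-m_p^2-m_pm_{p-1}+\codim_U(X(x)\cap U).
\]
We have $U=\End(E_p)\oplus U_+$, where $U_+$ is defined by $\nu_p=0$. On $X(x)$ the matrix $\nu_p$ is nilpotent, so it lies in one of finitely many $\GL(E_p)$-orbits. Put $X_\nu=X(x)\cap(\nu+U_+)$. Then, for some nilpotent $\nu$,
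\[
\codim_U(X(x)\cap U)=m_p^2-\dim O_\nu+\dim U_+-\dim X_\nu.
\]
It therefore suffices to prove
\begin{equation}\label{goal}
\dim X_\nu\le\dim U_+-\tfrac12\dim O_\nu-m_pm_{p-1}-m_{p-2}\rk\nu-m_{p-3}\rk\nu^2.
\end{equation}

\emph{Step 2: an incidence variety.}
Treat $x$ as an indeterminate, and put
\[
E=\bigoplus_{l=p-3}^pE_l,\qquad L=E[x],\qquad L'=\bigoplus_{l=p-3}^px^lE_l[x],\qquad\g=\End(E)[x,x^{-1}].
\]
Thus $V'=L/L'$. Give $x^iE_l$ the weight $2i-l$. Then $\g=\bigoplus_j\g_j$ is graded, and $x^i\Hom(E_l,E_{l'})$ has weight $j=2i+l-l'$.

Formula \eqref{coords} identifies $U$ with a graded subspace of $\g$. Here $\nu$ has weight $0$, $U_+=\bigoplus_{j\ge1}U_j$, and
\[
U_1=\Hom(E_p,E_{p-1})\oplus x\Hom(E_{p-1},E_p).
\]
The condition $i\ge\max(0,l'-l)$ in \eqref{coords} is equivalent to $j\ge|l-l'|$. It is automatic for $j\ge2$, because $|l-l'|\le3$ and $j\equiv l-l'\pmod2$. Consequently,
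\begin{equation}\label{full}
\text{$U_+$ contains every space $x^i\Hom(E_l,E_{l'})$ of weight $\ge2$ with $i<l'$.}
\end{equation}

Let $\mathcal G$ be the projective variety of $k[x]$-modules $K$ with $x^{-1}L'\subseteq K\subseteq L$, and let
\[
I=\{(y,K)\in(\nu+U_+)\times\mathcal G: yK\subseteq xK\}.
\]
If $y\in X_\nu$, then Lemma \ref{kernel} applies to $x,y$ acting on $V'$. The preimage $K$ in $L$ of the resulting subspace lies in $\mathcal G$ and satisfies $yK\subseteq xK+L'=xK$. Hence $\dim X_\nu\le\dim I$.

For $K\in\mathcal G$, let $\gr K$ be the span of the lowest weight components of the elements of $K$. Partition $\mathcal G$ into finitely many locally closed pieces according to the dimensions of the weight spaces of $\gr K$. On each piece, $\gr$ is a morphism to the projective subvariety of graded members of that piece. Let $J$ be an irreducible component of the part of $I$ lying over one piece. We show that $\dim J$ is at most the right side of \eqref{goal}.

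The set $J$ is stable under the action of $\mathbb G_m$ defined by the weights. It is also stable under the torus $T$ which acts by a scalar on each $E_l$. We have $\lim_{t\to0}t\cdot(y,K)=(\nu,\gr K)$, so the $\mathbb G_m$-fixed locus of $J$ is nonempty and projective. By Borel's fixed point theorem, it contains a $T$-fixed point $(\nu,K)$. For this $K$ there is a basis $(e_\alpha)$ of $E$, with $e_\alpha\in E_{l_\alpha}$, such that
\[
K=\bigoplus_\alpha k[x]\,x^{r_\alpha}e_\alpha,\qquad 0\le r_\alpha<l_\alpha.
\]
Put $\kk=\{g\in\g:gK\subseteq K\}$ and $d_j=\dim(\g/\kk)_j$. Then $\nu\in x\kk$, and $d_j=0$ for large $j$. We bound the dimension of the image of $J$ under $\gr$, and the local dimension of the fibre at $(\nu,K)$.

\emph{Step 3: the image.}
Setting $x=1$ identifies each weight space of $E[x,x^{-1}]$ with $E^+=E_p\oplus E_{p-2}$ or with $E^-=E_{p-1}\oplus E_{p-3}$. So a graded member of our piece is determined by a pair of partial flags of fixed types in $E^+$ and $E^-$. Since $\g_0=\End(E^+)\times\End(E^-)$, the variety of all such pairs has dimension $d_0$.

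Each $K_1$ in the image of $J$ satisfies $\nu K_1\subseteq xK_1$. Apply (F2a) to $\nu\oplus0\in\End(E^+)$, whose orbit has dimension $\dim O_\nu+2m_{p-2}\rk\nu$. The image of $J$ therefore has dimension at most
\begin{equation}\label{base}
d_0-\tfrac12\dim O_\nu-m_{p-2}\rk\nu.
\end{equation}

\emph{Step 4: the fibre.}
The tangent space of $\mathcal G$ at $K$ embeds in $\Hom_{k[x]}(K,E[x,x^{-1}]/K)=\g/\kk$. Vectors tangent to the fibre of $\gr$ have only components of positive weight. Thus a tangent vector at $(\nu,K)$ to the fibre in $J$ has the form $(\nu+\epsilon\eta,(1+\epsilon g)K)$, where $(\eta,g)$ lies in the kernel of the weight-preserving map
\[
\Theta:U_+\oplus(\g/\kk)_{\ge1}\longrightarrow\g/x\kk,\qquad(\eta,g)\longmapsto\eta+[\nu,g].
\]

If a monomial map $e_\alpha\mapsto x^ie_\beta$ is not in $x\kk$, then $r_\alpha+i\le r_\beta$, and so $i<l_\beta$. By \eqref{full}, $\Theta$ is surjective in every weight $j+2\ge2$. Its rank in that weight is $\dim(\g/x\kk)_{j+2}=d_j$.

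Now consider weight $1$. Let $c_\alpha$ be the weight of $x^{r_\alpha}e_\alpha$. A monomial map of weight $1$ from $e_\alpha$ to $e_\beta$ lies in $x\kk$ exactly when $c_\alpha>c_\beta$. Fix a basis vector $e_\beta\in E^-$, and let $A\subseteq E_p$ be spanned by the $e_\alpha\in E_p$ with $c_\alpha<c_\beta$. The maps of weight $1$ between $E_p$ and $ke_\beta$ form a copy of $E_p^*\oplus E_p$. Its image in $\g/x\kk$ is $A^*\oplus E_p/A$. There are two cases.
\begin{itemize}
\item If $e_\beta\in E_{p-1}$, then $\Theta(U_1)$ contains this whole image, which has dimension $m_p$.
\item If $e_\beta\in E_{p-3}$, note that $\ad\nu$ acts on $E_p^*\oplus E_p$ by $(f,v)\mapsto(-f\nu,\nu v)$. So $\im\Theta$ meets $A^*\oplus E_p/A$ in dimension at least
\[
\dim\nu A+\dim\big(\nu E_p/(\nu E_p\cap A)\big)\ge\dim\nu^2E_p.
\]
\end{itemize}
These subspaces are independent as $\beta$ varies. So the rank of $\Theta$ in weight $1$ is at least $m_pm_{p-1}+m_{p-3}\rk\nu^2$. The domain of $\Theta$ has dimension $\dim U_++\sum_{j\ge1}d_j$, and hence
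\begin{equation}\label{fibre}
\dim\ker\Theta\le\dim U_+-d_0-m_pm_{p-1}-m_{p-3}\rk\nu^2.
\end{equation}
Since $J$ is irreducible, $\dim J$ is at most the sum of \eqref{base} and \eqref{fibre}. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Only the first inequality remains. For $p=3$ it follows from Theorem \ref{B}, which is proved independently in Section \ref{three}. Let $p\ge5$, and let $B$ be the right side of \eqref{bound}. By Lemma \ref{reduce}, it suffices to show that $n^2\le(N+4(p-1))B$.

Put $\rho_i=\rk\nu^i$ and $\pi_i=\rho_i-\rho_{i+1}$ for $i\ge0$. Put $t=\min(\rho_2,\rho_1/2)$ and $s=\rho_1-t$. The sum $\sum_{1\le i<j}\pi_i\pi_j$ is at most $\rho_1\rho_2$ and at most $\rho_1^2/2$. It is therefore at most $\rho_1t\le2st$, and so
\[
\tfrac12\dim O_\nu=\sum_{0\le i<j}\pi_i\pi_j\le\rho_1(m_p-\rho_1)+2st.
\]
Define
\[
\tau_p=\sigma_p-t,\quad\tau_{p-1}=\sigma_{p-1}-s,\quad\tau_{p-2}=\sigma_{p-2}+s,\quad\tau_{p-3}=\sigma_{p-3}+t,
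\]
and $\tau_j=\sigma_j$ for $0\le j\le p-4$. Expanding and using \eqref{squares}, we get
\[
\tfrac12\sum_j\tau_j^2=Q(m)-\rho_1(m_p-\rho_1)-2st+\rho_1m_{p-2}+t\,m_{p-3}\le B.
\]
Put $\gamma_j=p/2$ for $p-3\le j\le p$, and $\gamma_{l-1}=\gamma_l=l/2$ for odd $l\le p-4$. Then $\gamma_{l-1}+\gamma_l\ge l$ for $1\le l\le p$. Hence $n\le\sum\gamma_j\sigma_j=\sum\gamma_j\tau_j$, and the Cauchy--Schwarz inequality gives $n^2\le2B\sum\gamma_j^2$. Finally,
\[
2\sum_j\gamma_j^2=2p^2+N-p^2-(p-2)^2=N+4(p-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Csmall}]
Since $n\le3p^2/16$, we have $c\le\lceil p/4\rceil$. Take the $c-1$ parts $p,p-2,\dots,p-2c+4$ and one more part $n-(c-1)(p+2-c)$. The last part lies between $1$ and $p-2c+2$. This partition of $n$ has $Q=c$, so $\kappa_p(n)\le c$.

Suppose that $r=\kappa_p(n)<c$. By Theorem \ref{A}, $1\le r\le p/4$. We have $\frac12\dim O_\nu\le\binom{m_p}2$, so Lemma \ref{reduce} and Proposition \ref{main} give a type $m$ with
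\[
r\ge\tfrac12\sum_{j=0}^{p-1}\sigma_j^2+\tfrac12m_p.
\]
Put $\theta=p+1-2r$, so that $p/2<\theta<p$. Put $\sigma=\sigma_{p-1}$. Using $n=\sum_{j=0}^p\frac{2j+1}4\sigma_j$ and $\sigma_p=m_p\le\sigma$, we obtain
\[
n-\theta r\le\sum_{j=0}^{p-2}\Big(\frac{2j+1}4\sigma_j-\frac\theta2\sigma_j^2\Big)+\Big(p\sigma-\theta\binom{\sigma+1}2\Big).
\]
Since $\theta>p/2$, each bracket attains its maximum over the nonnegative integers at $0$ or $1$. Hence
\[
n-\theta r\le\sum_{j=\theta}^p\frac{2(j-\theta)+1}4=r^2,
\]
where the terms $j=p-1,p$ add up to the maximum $p-\theta$ of the last bracket. Thus $n\le r(p+1-r)$, contrary to the minimality of $c$.
\end{proof}

\section{The case $p=3$}\label{three}

In this section $p=3$.

\begin{lemma}\label{flags}
Let $E$ be a vector space. The variety of triples $(Y,F_1,F_2)$, where $Y\in\End(E)$ and $F_1\subseteq F_2\subseteq E$ are $Y^3$-stable subspaces with $YF_1\subseteq F_2$, has dimension at most $(\dim E)^2$.
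\end{lemma}

\begin{proof}
Consider the matrices with $e$ distinct eigenvalues and with nilpotent parts of prescribed types $Y_1,\dots,Y_e$ on the generalized eigenspaces. They form a set of codimension $\sum_i(z(Y_i)-1)$. In characteristic $3$, $Y$ and $Y^3$ have the same generalized eigenspaces, so $F_1$ and $F_2$ decompose along them. Moreover, the conditions on $F_1,F_2$ do not change when a scalar is added to $Y$. It therefore suffices to show that, for $Y$ nilpotent and $E\ne0$, the variety $\mathcal F$ of admissible flags has dimension less than $z(Y)$.

Put $S=Y^3$. Since $\ad S=(\ad Y)^3$, we have $z(S)\le3z(Y)$. For an $S$-stable flag $F_1\subseteq F_2\subseteq E$, let $S_1,S_2,S_3$ be the maps induced on the successive quotients. Then
\begin{equation}\label{three-ineq}
z(S)\le z(S_1\oplus S_2\oplus S_3)\le3\sum_iz(S_i).
\end{equation}
The first inequality holds because $\bigoplus S_i\in\overline{O_S}$. Equality in it forces the flag to split as a flag of $k[S]$-modules, since a short exact sequence of finite-dimensional modules splits when its middle term is isomorphic to the sum of its ends. The second inequality is Cauchy--Schwarz, with equality only if the $S_i$ are all conjugate. By (F2b), the variety $\mathcal F_S$ of all such $S$-stable flags satisfies
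\[
\dim\mathcal F\le\dim\mathcal F_S\le z(S)/3\le z(Y).
\]

Suppose that $\mathcal F$ has a component $\mathcal F'$ of dimension $z(Y)$. Then $z(S)=3z(Y)$. Also $\mathcal F'$ is a component of $\mathcal F_S$, so it is stable under the connected group $G_S$. At a general flag of $\mathcal F'$, both inequalities in \eqref{three-ineq} are equalities. We may therefore write
\[
E=k^3\otimes W,\qquad S=1\otimes S_1,\qquad F_i=k^i\otimes W.
\]
Since $\GL_3\subseteq G_S$, every $G_S$-conjugate of $Y$ maps $\ell\otimes W$ into $\Pi\otimes W$ whenever $\ell$ is a line in a plane $\Pi\subset k^3$. Each such conjugate therefore preserves every $\ell\otimes W$, and so lies in $1\otimes\End(W)$.

Write $Y=1\otimes Y'$. Conjugating by $\operatorname{diag}(h,1,1)$ with $h\in G_{S_1}$ shows that $hY'h^{-1}=Y'$. Thus $Y$ commutes with $\z(S)=\Mat_3(\z(S_1))$. This gives $z(Y)\ge z(S)=3z(Y)$, a contradiction.
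\end{proof}

Fix $x$ of type $m=(m_1,m_2,m_3)$, and let $K\supseteq\ker x$ be an $x$-stable subspace. Then $K/\ker x\subseteq V/\ker x$ is a pair of $k[x]/(x^2)$-modules. There are exactly five indecomposable such pairs \cite[\S6]{RS}, namely the five in which the ambient module is cyclic. Lifting generators to $V$ and adding blocks of size $1$, we obtain Jordan generators $e_\alpha$ of $V$, with block sizes $l_\alpha$, such that
\[
K=\bigoplus_\alpha k[x]\,x^{r_\alpha}e_\alpha,\qquad0\le r_\alpha<l_\alpha.
\]
In particular, there are finitely many $G_x$-orbits of such $K$.

Give $e_\alpha$ degree $-r_\alpha$, and write $V=\bigoplus V^j$ and $\z=\bigoplus\z^j$ for the resulting gradings. Then $K=V^{\ge0}$ and $xK=V^{\ge1}$. We name the multiplicities of the graded blocks as follows:
\[
\begin{array}{c|cccccc}
\text{block}&[0,0]&[0,1]&[-1,0]&[0,2]&[-1,1]&[-2,0]\\\hline
\text{multiplicity}&m_1&w_0&w_1&f_0&f_1&f_2
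\end{array}
\]
Put $X^K=\{y\in X(x):(y-cx)K=xK\text{ for all }c\in k\}$. By Lemma \ref{kernel}, $X(x)$ is the union of the finitely many sets $G_x\cdot X^K$.

\begin{proposition}\label{p3}
We have $X^K\subseteq\z^{\ge1}$ and $\codim_\z(G_x\cdot X^K)\ge Q(m)+m_1(f_0+f_2)$.
\end{proposition}

\begin{proof}
Every block contains degree $0$. By (F3), a nonzero map of degree $j\le0$ between two blocks is nonzero on the vector of degree $0$. Hence $X^K\subseteq\z^{\ge1}$. The set $X^K$ is stable under the units of $\z^{\ge0}$, so
\begin{equation}\label{sweep}
\codim_\z(G_x\cdot X^K)\ge\dim\z^0+\codim_{\z^{\ge1}}X^K.
\end{equation}
By (F3), the degree $0$ maps between two different blocks in the table, in both directions together, form a space of dimension $1$. The only exception is the pair $[0,0]$, $[-1,1]$, for which there are none. Therefore
\begin{equation}\label{zzero}
\dim\z^0=Q(m)+m_1(f_0+f_2)-w_0w_1-f_0f_1-f_1f_2-f_0f_2.
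\end{equation}
Write $y\in X^K$ as $y_1+y_2+\cdots$ with $y_j\in\z^j$.

\emph{Conditions on $y_1$.}
We have $y_1^3=0$, and $\nu_2(y_1)=0$ by Lemma \ref{preproj}. The second condition says that $y_1$ has no components $[-1,0]\to[0,1]$. It defines a subspace of $\z^1$ of codimension $w_0w_1$.

Within this subspace we bound the codimension of the cone $y_1^3=0$ using (F1). Restrict to the maps that involve only blocks of size $3$. They have the form
\[
e_\alpha\longmapsto\sum_\beta Y_{\beta\alpha}\,x^{1+r_\beta-r_\alpha}e_\beta,\qquad Y\in H=\{Y\in\End(E_3):YF_1\subseteq F_2\}.
\]
Here $E_3$ is spanned by the $e_\alpha$ with $l_\alpha=3$, and $F_1\subseteq F_2$ are spanned by those among them with $r_\alpha=2$ and $r_\alpha\ge1$ respectively. This parametrization is linear and surjective. The cube of the displayed map sends $e_\alpha$ to $\sum_\beta(Y^3)_{\beta\alpha}x^{3+r_\beta-r_\alpha}e_\beta$. It vanishes exactly when $Y^3$ preserves $F_1$ and $F_2$.

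The flags of this type form a homogeneous space of dimension $f_0f_1+f_1f_2+f_0f_2$, and $\dim H=m_3^2-f_0f_2$. By Lemma \ref{flags}, the vanishing of the cube has codimension at least $f_0f_1+f_1f_2$ in $H$. So the possible $y_1$ have codimension at least $w_0w_1+f_0f_1+f_1f_2$ in $\z^1$.

\emph{Conditions on $y_2$.}
Fix $y_1$ coming from an element of $X^K$. Then $(y_1-cx)V^0=V^1$ for all $c$. The degree $4$ part of $y^3=0$ says that $y_2$ lies in the kernel of the linear map
\[
\z^2\to\Hom(V^{-2},V^2),\qquad y_2\mapsto y_1^2y_2+y_1y_2y_1+y_2y_1^2.
\]
The target has dimension $f_0f_2$. We show that the map is surjective.

Let $P=k[x]V^{-2}$ be the sum of the blocks $[-2,0]$. For $v\in V^{-2}$, write the $P$-components of $y_1v$ and $y_1^2v$ as $xAv$ and $x^2Bv$, with $A,B\in\End(V^{-2})$. Any linear map $\phi:V^{-2}\to V^0$ extends to an element of $\z^2$ that vanishes on the blocks outside $P$. The image of this element is $y_1^2\phi+xy_1\phi A+x^2\phi B$.

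Suppose that $\zeta:V^2\to V^{-2}$ is orthogonal to all these images under the trace pairing. Then $\zeta y_1^2+A\zeta xy_1+B\zeta x^2=0$ on $V^0$. Put
\[
\psi=\begin{pmatrix}\zeta x\\ \zeta y_1\end{pmatrix}:V^1\to V^{-2}\oplus V^{-2},\qquad C=\begin{pmatrix}0&1\\-B&-A\end{pmatrix}.
\]
Then $\psi y_1=C\psi x$ on $V^0$. Since $xV^0=V^1$, the space $\im\psi$ is $C$-stable. If it were nonzero, there would be a nonzero functional $\lambda$ on it with $\lambda C=c\lambda$ for some $c$. Then $\lambda\psi(y_1-cx)=0$ on $V^0$, which contradicts $(y_1-cx)V^0=V^1$. Hence $\psi=0$. As $xV^1=V^2$, we get $\zeta=0$. This proves surjectivity.

Altogether, $\codim_{\z^{\ge1}}X^K\ge w_0w_1+f_0f_1+f_1f_2+f_0f_2$. Now apply \eqref{sweep} and \eqref{zzero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Lemmas \ref{family} and \ref{reduce} and Proposition \ref{p3} give $\kappa_3(n)=q_3(n)$. If $n=m_1+2m_2+3m_3$ and $\delta=3m_1+m_2-m_3$, then
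\[
10\,Q(m)=n^2+5m_2^2+\delta^2,\qquad n=10m_1+5m_2-3\delta.
\]
Thus $Q(m)\ge\lceil n^2/10\rceil$, with equality exactly when $5m_2^2+\delta^2<10$. The pairs $(m_2,\delta)$ with this property are listed below, according to the residue of $n$:
\[
\begin{array}{c|cccccc}
n\bmod10&0&\pm1&\pm2&\pm3&\pm4&5\\\hline
(m_2,\delta)&(0,0)&(0,\pm3),\ (1,\mp2)&(1,\pm1)&(0,\mp1)&(0,\pm2)&(1,0)
\end{array}
\]
For $n\ge12$, each listed pair gives integers $m_1=(n-5m_2+3\delta)/10\ge1$ and $m_3=3m_1+m_2-\delta\ge0$. For $n=1,\dots,11$, the partition with at most one part different from $3$ has
\[
Q=1,1,1,2,3,4,5,7,9,10,13
\]
respectively, which is again $\lceil n^2/10\rceil$. So $\kappa_3(n)=\lceil n^2/10\rceil$ for all $n$.

Now let $n\ge12$. Let $\Z$ be a component of maximal dimension, and take $x$ as in Lemma \ref{reduce}. For some $K$, the set $\Z_x\cap G_x\cdot X^K$ has codimension $q_3(n)$ in $\z$. By Proposition \ref{p3}, the type $m$ comes from the table, so $m_1\ge1$ and $m_2\le1$. The same proposition then forces $f_0=f_2=0$. The graded blocks are therefore
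\begin{equation}\label{top}
[0,0]^{m_1}\oplus[-1,1]^{m_3},\quad\text{together with one block $[0,1]$ or $[-1,0]$ if $m_2=1$.}
\end{equation}
For such a grading $\z^{<0}=0$, and $\z^{\ge1}$ is a $G_x$-stable subspace of codimension $Q(m)=q_3(n)$. It contains $G_x\cdot X^K$. So the closed set $\Z_x$ contains $\z^{\ge1}$, and comparing dimensions gives
\[
\Z=\overline{G\cdot(x,\z^{\ge1})}.
\]

Conversely, each type from the table and each grading \eqref{top} gives an irreducible subvariety of maximal dimension, as in Lemma \ref{family}. This subvariety determines $O_x$, and its fibre over $x$ is $\z^{\ge1}$. When $m_2=1$, the two gradings give different fibres: a nonzero map from a block of size $1$ to the block of size $2$ has degree $1$ in the first and degree $0$ in the second. So each pair in the table contributes exactly $m_2+1$ components.
\end{proof}

\section{Failure of equidimensionality}

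\begin{proof}[Proof of Theorem \ref{D}\,\textup{(i)}]
Write $n=jp^2+i$ with $j\ge1$ and $i\ge0$. The algebra $\Lambda$ is self-injective, with socle spanned by $(XY)^{p-1}$. So the modules with a summand $\Lambda^j$ form the nonempty open set $\C^\circ\subseteq\C_p(n)$ defined by $\rk(xy)^{p-1}\ge j$. For a module $M$ of dimension $i$,
\[
\dim\End_\Lambda(\Lambda^j\oplus M)=j^2p^2+2ji+\dim\End_\Lambda M.
\]
By the Krull--Schmidt theorem, every fibre of the surjection
\[
G\times\C_p(i)\to\C^\circ,\qquad(g,M)\mapsto g\cdot(\Lambda^j\oplus M),
\]
therefore has dimension $i^2+j^2p^2+2ji$. Hence
\[
n^2-\dim\C^\circ=\kappa_p(i)+j^2p^2+2ji,
\]
where $\kappa_p(0)=0$. It suffices to choose $j$ so that this number exceeds $\kappa_p(n)$.

For $p=3$ and $n\ge10$, take $j=1$. By Theorem \ref{B}, the number is at least $(n-9)^2/10+2n-9>n^2/10+1>\kappa_3(n)$.

For $p\ge5$, take $j=\lfloor n/p^2\rfloor$. The function $F(i)=j^2p^2+2ji-(jp^2+i)^2/N$ is concave, and $p^2/N\le5/7$. Hence
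\[
F(0)\ge\tfrac27p^2,\qquad F(p^2)\ge p^2\big(\tfrac27(j+1)^2-1\big)\ge\tfrac17p^2.
\]
So $F(i)\ge p^2/7>(p+1)/2$ for $0\le i\le p^2$. Since $\kappa_p(i)\ge0$, Theorem \ref{A} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}\,\textup{(ii)}]
Here $\z=\Mat_4(k[x]/(x^p))$. Let $\mathcal N=\{y\in\z:y^p=0\}$. It contains the subspace $x\z$, of codimension $16$.

\emph{The subspace $x\z$ is a component of $\mathcal N$.}
Represent $y\in\mathcal N$ by a polynomial matrix of degree less than $p$, and put $R=y/x$. Then $R^p$ has entries in $k[x]$. The coefficients of the characteristic polynomial of $R^p$ are the $p$-th powers of those of $R$, so the latter also lie in $k[x]$. Let $\mathcal N^\circ\subseteq\mathcal N$ be the open set on which the characteristic polynomial of $R$ has four distinct roots modulo $x$. It is nonempty, since it meets $x\z$.

For $y\in\mathcal N^\circ$, the matrix $R^p$ has distinct eigenvalues modulo $x$, so it is diagonalizable over $k[[x]]$. The matrix $R$ commutes with $R^p$, so it is diagonal in the same basis. Its diagonal entries lie in $k[[x]]$, because their $p$-th powers do. Thus $R$ has no pole, and $\mathcal N^\circ\subseteq x\z$. It follows that $x\z$ is an irreducible component of $\mathcal N$.

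\emph{The variety $\mathcal N$ has codimension at most $15$.}
The matrices
\[
y=\begin{pmatrix}xA&x^2B\\C&xD\end{pmatrix}\bmod x^p,\qquad Y=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\Mat_4(k[x]),
\]
with $2\times2$ blocks, form a subspace of $\z$ of codimension $16$. On it, $y\mapsto Y(0)$ is a well-defined linear surjection onto $\Mat_4(k)$. Before reduction modulo $x^p$, we have $y=x\,gYg^{-1}$ with $g=\operatorname{diag}(x,x,1,1)$. So all blocks of $y^p$ vanish in $\z$ except possibly the lower left one, which is $x^{p-1}$ times the lower left block of $Y(0)^p$.

If $Y(0)$ has a single eigenvalue, then $Y(0)^p$ is scalar because $p\ge5$, and so $y^p=0$. Having a single eigenvalue is an irreducible condition of codimension $3$ on $Y(0)$. It is compatible with the open condition that $C(0)$ be invertible. We obtain a subset $\mathcal S\subseteq\mathcal N$ of codimension $19$ in $\z$, on which $\ker y(0)=0\oplus k^2$.

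The map $y\mapsto\ker y(0)$ sends $\GL_4(k)\cdot\mathcal S$ onto the $4$-dimensional Grassmannian of planes in $k^4$, and each fibre contains a conjugate of $\mathcal S$. So $\GL_4(k)\cdot\mathcal S\subseteq\mathcal N$ has codimension at most $15$. Hence $\mathcal N$ is not equidimensional.
\end{proof}

\end{document}
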